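\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,parskip,times,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\germ}{\mathrm{germ}}
\numberwithin{equation}{section}

\title{Toric Eisenstein cocycles without the orientation quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The toric Eisenstein cocycle of Sharifi--Venkatesh and Xu takes values in the Milnor $K$-group of the function field of $\G_m^n$ modulo the symbol $\{-z_1,\ldots,-z_n\}$. We study when this quotient can be removed. At infinite level we remove it on all of $\GL_n(\Q)$, without inverting any prime. At finite level we find exactly the sets of torsion points on whose pointwise stabilizer the cocycle lifts integrally. In particular it lifts on $\Gamma(N)$ for all $N\ge3$, and on $\Gamma_1(N)$, by a closed formula, for all $N\ge n+2$. We also compute the optimal denominator at every parahoric level, and show that for even $n$ no denominator suffices on $\SL_n(\Z[1/p])$.
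\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$, and view $\Q(z_1,\ldots,z_n)$ as the function field of $\G_m^n$. In its $n$th Milnor $K$-group, the pushforwards of
\[
\{1-z_1,\ldots,1-z_n\}
\]
by integer matrices add in the same way as the cones spanned by the columns of those matrices. A family of cones covering $\R^n$ once adds up to the nonzero symbol
\[
\omega:=\{-z_1,\ldots,-z_n\}.
\]
Let $K\subset K_n^M(\Q(z_1,\ldots,z_n))$ be the subgroup fixed by pushforward along all the power maps $[a]$, $a\ge1$. It carries an action of $\GL_n(\Q)$. The main construction of Xu \cite[Theorem 1.1]{X1}, which extends that of Sharifi and Venkatesh \cite{SV} for $n=2$, is a class
\[
\Theta(n)\in H^{n-1}(\GL_n(\Q),K/\Z\omega).
\]
It has a homogeneous representative sending $(\gamma_1,\ldots,\gamma_n)$ to $L_*\{1-z_1,\ldots,1-z_n\}$ whenever the matrix of first columns $L=(\gamma_1e_1\ \cdots\ \gamma_ne_1)$ is invertible.

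The quotient by $\omega$ loses information: for instance, the $d\log$ regulator of $\Theta(n)$ is only defined modulo constants. In this article we construct versions of $\Theta(n)$ with no quotient and no denominators, and we determine the limits of such constructions.

\subsection{Relation to existing work}

For $\SL_2(\Z)$, the quotient is removed in \cite[\S5]{SV} after inverting $6$. In general, Xu \cite[\S2.3.2]{X1} identifies the obstruction with the Euler class, and obtains lifts on $\GL_n(\Z)$ with Bernoulli denominators from a theorem of Sullivan \cite{Sul}. He later showed that $K$ is exactly the group of conical chains \cite{X2}. At infinite level, Lim and Park \cite{LP}, completing work of Stevens, construct a distribution-valued cocycle for $\GL_n(\Q)$ from the dual cones. They divide by a much larger subgroup, which contains all their symbols having an exponential entry.

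The Euler class of integral representations has been studied for its own sake. Sullivan's upper bound is revisited by Bergeron--Charollois--Garc\'ia \cite{BCG}. Finite cyclic subgroups give a lower bound within a factor of $2$ of it; see Eckmann--Mislin \cite{EM}. A similar factor of $2$ was left open by Ekedahl--van der Geer \cite{EvdG} for the top Hodge class on $\mathcal A_g$, and has recently been supplied in \cite{Hod}. In cohomology that class is, up to sign, the Euler class of $\mathrm{Sp}_{2g}(\Z)$. We therefore claim no novelty for the level one case of Theorem \ref{thm:denom}(a), although our proof does not use \cite{Hod}. Vanishing at levels with two prime factors is in the spirit of Deligne--Sullivan \cite{DS}; the substance of Theorem \ref{thm:finite} is at prime power level. Nonvanishing over $\Q$ for even $n$ is known \cite[\S13]{DJ}.

Several of our tools adapt earlier ideas. Proposition \ref{prop:origin} is a polyhedral version of the transgression behind the Eisenstein cocycles of Sczech \cite{Scz} and Nori \cite{Nor}, as explained in \cite{BCG}. Proposition \ref{prop:null}(a) is Sullivan's argument at the level of chains. The nilpotence in Proposition \ref{prop:null}(b) is akin to that of a torsion line bundle in \cite[\S3]{EvdG}.

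\subsection{Structure of the paper}

Section \ref{sec:prelim} recalls the symbol complex and introduces a complex of periodic chains mapping to it. Section \ref{sec:construct} constructs the lifts, and Section \ref{sec:obstruct} proves the lower bounds. The infinite level construction in Section \ref{sec:infinite} is not used afterwards.

\subsection{Summary of methods and results}

Write $z_j=e^{2\pi it_j}$, and let $\cM$ be the field of functions of $t\in\C^n$ generated over $\Q^{\mathrm{ab}}$ by the $z^y=e^{2\pi i\langle y,t\rangle}$, $y\in\Q^n$. Let $\cS$ be the group of functions on $\Q^n$ spanned by the indicators $1_{x+a\Z^n}$, for $x\in\Q^n$ and integers $a\ge1$. The group $\GL_n(\Q)$ acts on both by $\gamma f=f\circ\gamma^{-1}$, and hence on the distributions
\[
\D:=\Hom(\cS,K_n^M(\cM)).
\]
An element $\kappa\in K$ defines a distribution $\iota(\kappa)$, whose value on $1_{x+a\Z^n}$ is obtained from $\kappa$ by the substitution $z_j\mapsto e^{2\pi i(t_j-x_j)/a}$. The image $\bar\omega$ of $\omega$ lies on a line $\Q\bar\omega$ inside the integral group $K_n^M(\cM)$. Both facts are checked in Lemma \ref{lem:iota}.

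\begin{thm}\label{thm:infinite}
For every $n\ge2$ there is a homogeneous $(n-1)$-cocycle $\hat\theta:\GL_n(\Q)^n\to\D$ whose reduction modulo $\Q\bar\omega$ represents $\iota_*\Theta(n)$. Whenever $L=(\gamma_1e_1\ \cdots\ \gamma_ne_1)$ is invertible,
\[
\hat\theta(\gamma_1,\ldots,\gamma_n)=\iota\bigl(L_*\{1-z_1,\ldots,1-z_n\}\bigr)-\Psi(\gamma_1,\ldots,\gamma_n)\,\bar\omega
\]
for a distribution $\Psi(\gamma_1,\ldots,\gamma_n):\cS\to\Q$.
\end{thm}

Some enlargement of the coefficients is unavoidable here, by Theorem \ref{thm:denom} below. Our method is to build cocycles from polyhedral chains on the compact torus $\R^n/\Z^n$ and its covers, and then to take their tangent cones at the origin.

\subsubsection{Integral lifts at finite level}

We now keep the original coefficients. For $\Gamma\subset\GL_n(\Q)$, let $d(\Gamma)$ be the least $m\ge1$ such that $m\Theta(n)|_\Gamma$ lifts to $H^{n-1}(\Gamma,K)$, or $\infty$ if there is none. Equivalently (Lemma \ref{lem:obstruction}), it is the least $m$ for which $m$ times Xu's cocycle becomes a $K$-valued cocycle after adding integer multiples of $\omega$. Thus $d(\Gamma)=1$ says that Xu's theorem holds on $\Gamma$ with no quotient.

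For a finite subgroup $A\subset\Q^n/\Z^n$, let $\Gamma_1(A)\subset\GL_n(\Z)$ be its pointwise stabilizer. This is $\Gamma(N)$ when $A$ is the full $N$-torsion, and $\Gamma_1(N)$ when $A$ is generated by $e_1/N$. For a $p$-group $A\cong\bigoplus_i\Z/p^{k_i}$, put
\[
s(A):=\sum_i(p^{k_i}-1).
\]
This is one less than the Davenport constant of $A$ \cite{Ols}.

\begin{thm}\label{thm:finite}
Let $A\ne0$. Then $d(\Gamma_1(A))\neq1$ if and only if
\begin{equation}\label{eq:exception}
A\text{ is a $p$-group},\qquad (p-1)\mid n,\qquad s(A)\le n.
\end{equation}
In particular $\Theta(n)$ lifts integrally on $\Gamma(N)$ for all $N\ge3$, and on $\Gamma_1(N)$ for all $N\ge n+2$. In the latter case, a lift is represented by the cocycle which is zero when $L$ is singular, and is otherwise
\begin{equation}\label{eq:formula}
\Biggl(\sum_{\substack{t\in[0,1]^n\\ Lt\in N\Z^n}}-\sum_{\substack{t\in[0,1]^n\\ e_1+Lt\in N\Z^n}}\Biggr)L_*\{u_{t_1}(z_1),\ldots,u_{t_n}(z_n)\}.
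\end{equation}
Here $u_0(z)=1-z$, $u_1(z)=(1-z^{-1})^{-1}$, and $u_t(z)=-z$ for $0<t<1$.
\end{thm}

The term $t=0$ of \eqref{eq:formula} is Xu's symbol.

\subsubsection{Optimal denominators}

Put $d_n:=\gcd_\ell\ell^n(\ell^n-1)$, with $\ell$ running over the primes. This is $2$ for odd $n$, and $12,240,504,480$ for $n=2,4,6,8$.

\begin{thm}\label{thm:denom}
\leavevmode
\begin{enumerate}
\item[(a)] For each prime $\ell$ choose a flag of subspaces of $\F_\ell^n$, trivial for almost all $\ell$. Let $n_\ell$ be the greatest common divisor of the dimensions of its graded pieces, and let $\Gamma\subset\GL_n(\Z)$ be the stabilizer of all the flags. Then
\[
d(\Gamma)=\gcd_\ell\ \ell^n(\ell^{n_\ell}-1).
\]
\item[(b)] Let $A\ne0$ satisfy \eqref{eq:exception}, and let $n'$ be the prime-to-$p$ part of $n$. Assume $n'\ge s(A)$ if $p$ is odd. If $p=2$, assume that $n$ is odd or $n'\ge4s(A)+3$. Then $d(\Gamma_1(A))$ is the $p$-part of $d_n$.
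\item[(c)] If $n$ is even, then $d(\SL_n(\Z[1/p]))=\infty$ for every prime $p$.
\end{enumerate}
\end{thm}

Part (a) covers $\Gamma_0(N)$ for all squarefree $N$. Part (c) shows that the extension of Sullivan's bound to $S$-arithmetic groups stated in \cite[\S2.3.2]{X1} fails when $n$ is even and $S\neq\emptyset$.

\subsection{Future work}

For $A$ satisfying \eqref{eq:exception}, the number $d(\Gamma_1(A))$ is always a nontrivial power of $p$ dividing $d_n$. We have not determined this power in the ranks excluded from Theorem \ref{thm:denom}(b). For fixed $A$ there are $O(\log X)$ such ranks up to $X$. The answer there can be smaller than the $p$-part of $d_n$; see Remark \ref{rem:small}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symbols and the Euler obstruction}

Write $G=\GL_n(\Q)$. Let $C_k$ be the group generated by oriented rational polyhedral cones of dimension $k$ in $\R^n$. We regard these as currents, so a cone equals the sum of the pieces of any subdivision. For independent $v_i\in\Q^n$, let $[v_1,\ldots,v_k]$ be the cone they span, oriented by $(-v_1,\ldots,-v_k)$. Then
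\[
\partial[v_1,\ldots,v_k]=\sum_i(-1)^{i-1}[v_1,\ldots,\hat v_i,\ldots,v_k].
\]
Intersection with $S^{n-1}$ identifies $C_\bullet$ with the augmented complex of rational spherical chains of \cite[\S2.2]{X1}. So we have an exact sequence of $G$-modules
\begin{equation}\label{eq:sphere}
0\to\Z(\sgn)\to C_n\to\cdots\to C_1\to C_0=\Z\to0,
\end{equation}
where $\sgn$ is the sign of the determinant and $1\in\Z(\sgn)$ maps to the fundamental class $[S]$. We use the following result of Xu.

\begin{thm}[{\cite[Theorem 3.1]{X1}}]
There is a $G$-equivariant homomorphism $\rho:C_n\to K$ with $\rho[v_1,\ldots,v_n]=(v_1\ \cdots\ v_n)_*\{1-z_1,\ldots,1-z_n\}$ and $\rho[S]=\omega$.
\end{thm}

The symbol $\omega$ has infinite order, as one sees from $d\log$. Hence $\Z\omega\cong\Z(\sgn)$.

For a group $\Gamma$, let $B_k=\Z[\Gamma^k]$, with $B_0=\Z$ and the alternating sum of omissions as differential. An equivariant chain map $f$ out of $B_\bullet$ consists of an invariant element $f_0$ and homogeneous cochains $f_k$ in $k$ arguments, with $\partial f_1=f_0$ and $\partial f_{k+1}=\delta f_k$.

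For $\Gamma=G$, put $\theta_0=1$, and $\theta_k(\gamma_1,\ldots,\gamma_k)=[\gamma_1e_1,\ldots,\gamma_ke_1]$ when these vectors are independent. Since $G$ acts freely on tuples, this extends to an equivariant chain map from $B_\bullet$ to the exact complex \eqref{eq:sphere}. Its component in degree $n+1$ is a cocycle $\varepsilon$ satisfying
\[
\delta\theta_n=\varepsilon\cdot[S].
\]
By definition $\Theta(n)$ is the class of $\rho\theta_n$ modulo $\omega$. Let $e\in H^n(G,\Z(\sgn))$ be the class of $\varepsilon$.

\begin{lem}\label{lem:obstruction}
Let $\Gamma\subset G$.
\begin{enumerate}
\item[(a)] The class $m\Theta(n)|_\Gamma$ lifts to $K$ if and only if $me|_\Gamma=0$. In that case $m\rho\theta_n-\Phi\omega$ is a cocycle for some integer-valued cochain $\Phi$. In particular $d(\Gamma)$ is the order of $e|_\Gamma$.
\item[(b)] Let $R$ be $\Z$ or $\Q$, and let $V$ be an $R[\Gamma]$-module free over $R$. If $f:B_\bullet\to\Hom_R(V,C_\bullet\otimes R)$ is an equivariant chain map, then $\varepsilon f_0$ is a coboundary with coefficients in $\Hom_R(V,R)(\sgn)$. When $V=R=\Z$, the cocycle $\rho f_n$ represents a lift of $f_0\Theta(n)$.
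\end{enumerate}
\end{lem}

\begin{proof}
(a) The connecting map of $0\to\Z\omega\to K\to K/\Z\omega\to0$ sends $\Theta(n)$ to $e$. If $me|_\Gamma=0$, take $\Phi$ with $\delta\Phi=m\varepsilon$.

(b) The sequence \eqref{eq:sphere} stays exact under $\Hom_R(V,-\otimes R)$. Both $f_0\theta$ and $f$, the latter taken to be zero in degree $n+1$, are chain maps into it. They agree in degree $0$, and $B_k$ is free for $k\ge1$, so they are equivariantly homotopic. The homotopy identities in degrees $n+1$ and $n$ give the two claims.
\end{proof}

Up to sign, $e$ is the Euler class of the flat bundle with fibre $\R^n$ \cite[\S2.3.2]{X1}. We use its standard properties. It is pulled back from $B\mathrm O(n)$, it is multiplicative in direct sums, it reduces modulo $2$ to $w_n$, and it is the top Chern class for a complex representation. For a subgroup $\Gamma'$ of finite index, restriction and transfer give
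\begin{equation}\label{eq:transfer}
d(\Gamma')\ \mid\ d(\Gamma)\ \mid\ [\Gamma:\Gamma']\,d(\Gamma').
\end{equation}

\subsection{Periodic chains}

For a lattice $\Lambda\subset\Q^n$, let $P_k(\Lambda)$ be the group of currents on $\R^n$ generated by the sums $\sum_{\lambda\in\Lambda}(\lambda+Q)$, where $Q$ is an oriented rational polytope of dimension $k$. These are the rational polyhedral chains on $\R^n/\Lambda$. The complex $P_\bullet(\Lambda)$ is the direct limit of the chain complexes of rational triangulations, so it computes the homology of this torus. It vanishes in degrees greater than $n$.

Near the origin, a periodic chain agrees with a unique conical chain, obtained by replacing each polytope containing $0$ by its tangent cone there. This gives a chain map
\[
\germ:P_\bullet(\Lambda)\to C_\bullet,
\]
compatible with $G$ and with shrinking $\Lambda$. In degree $0$ it takes the coefficient of $[0]$.

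Write $P_\bullet=P_\bullet(\Z^n)$. Pushing forward the product of two chains along the addition map of $\R^n/\Z^n$ defines a product $*$ on $P_\bullet$. It is associative, graded commutative and $\GL_n(\Z)$-equivariant. Since pushforward commutes with boundaries,
\[
\partial(a*b)=\partial a*b+(-1)^{\deg a}a*\partial b .
\]
The ring $P_0$ is the group ring of $\Q^n/\Z^n$.

\section{Construction of the lifted cocycles}\label{sec:construct}

\subsection{The cocycle at infinite level}\label{sec:infinite}

Write $\int\varphi$ for the mean of $\varphi\in\cS$, so that $\int1_{x+a\Z^n}=a^{-n}$. For $x\in\Q^n$, let $\tau_x$ be the translation $f(t)\mapsto f(t-x)$, acting on $\cS$ and on $\cM$. Write $\bar\kappa$ for the image of $\kappa\in K$ in $K_n^M(\cM)$, and $\underline a$ for the scalar matrix $a$. The definition of $\iota$ then reads $\iota(\kappa)(1_{x+a\Z^n})=\tau_x\,\underline a\,\bar\kappa$.

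\begin{lem}\label{lem:iota}
This formula defines a $G$-equivariant map $\iota:K\to\D$. There is an equivariant embedding $\Q(\det^{-1})\to K_n^M(\cM)$ sending $1$ to $\bar\omega$, and $\iota(\omega)(\varphi)=(\int\varphi)\,\bar\omega$.
\end{lem}

\begin{proof}
Over $\Q^{\mathrm{ab}}$, a nonsingular integer matrix $M$ defines a Galois cover of $\G_m^n$ with group $M^{-1}\Z^n/\Z^n$. Norm followed by pullback is the sum over the Galois group, and pullback by $M$ is the action of $M^{-1}$ on $\cM$. Therefore
\begin{equation}\label{eq:norm}
\overline{M_*\kappa}=M\cdot\sum_{x\in M^{-1}\Z^n/\Z^n}\tau_x\bar\kappa .
\end{equation}
For $M=\underline b$ and $\kappa\in K$, this says $\bar\kappa=\sum_{y\in\Z^n/b\Z^n}\tau_y\,\underline b\,\bar\kappa$. Applying $\tau_x\underline a$ gives the distribution relations, so $\iota(\kappa)$ is well defined.

The distribution $\iota(\kappa)$ commutes with translations and with positive scalars. Distributions with this property form a $G$-submodule of $\D$, and each is determined by its value on $1_{\Z^n}$. By \eqref{eq:norm}, $M\iota(\kappa)$ and $\iota(M_*\kappa)$ have the same value there. Integer matrices generate $G$, so $\iota$ is equivariant.

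The subgroup of $\cM^\times$ generated by the roots of unity and the $z^y$ is divisible. Since $n\ge2$, a symbol with entries in this subgroup vanishes if one entry is a root of unity. As $\{f,f\}=\{-1,f\}$, the symbol $\{z^{y_1},\ldots,z^{y_n}\}$ is therefore alternating in the $y_i$. It defines a map from $\bigwedge^n\Q^n=\Q$, which is injective by $d\log$. The action of $G$ on the exponents is by inverse transpose, so it acts on this line by $\det^{-1}$. Finally, discarding roots of unity gives $\iota(\omega)(1_{x+a\Z^n})=\{z_1^{1/a},\ldots,z_n^{1/a}\}=a^{-n}\bar\omega$.
\end{proof}

So we must show that $\varepsilon$ times the mean is a coboundary. We first prove the Fourier dual statement. Put $\cS_\Q=\cS\otimes\Q$ and $\mathrm{ev}_0(\varphi)=\varphi(0)$.

\begin{prop}\label{prop:origin}
There is a homogeneous cochain $\Psi_0:G^n\to\Hom(\cS_\Q,\Q)(\sgn)$ with $\delta\Psi_0=\varepsilon\cdot\mathrm{ev}_0$.
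\end{prop}

\begin{proof}
Let $\hat P_\bullet=\bigcup_\Lambda P_\bullet(\Lambda)\otimes\Q$. This is a complex of $G$-modules with $\hat P_0=\cS_\Q$. Integrate constant $k$-forms over a chain on $\R^n/\Lambda$, and divide by the covolume of $\Lambda$. This defines a map $\hat P_k\to\bigwedge^k\Q^n$ independent of $\Lambda$, which is the mean when $k=0$. By Stokes' theorem it is a chain map to the complex $\bigwedge^\bullet\Q^n$ with zero differential. It is surjective, and it is an isomorphism on homology for each $\Lambda$, hence in the limit. Its kernel $\hat P^0_\bullet$ is thus an exact complex of $G$-modules.

Define $F_0(\varphi)(x)=2^n\varphi(x/2)-\varphi(x)$. This function has mean zero, so $F_0:\cS_\Q\to\hat P_0^0$, and $F_0$ commutes with $G$. For $k\ge1$ the module $B_k\otimes\cS_\Q$ is free over $\Q[G]$. By exactness, $F_0$ extends to an equivariant chain map
\[
F:B_\bullet\otimes\cS_\Q\to\hat P^0_\bullet .
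\]
The degree zero part of $\germ\circ F$ is $(2^n-1)\,\mathrm{ev}_0$. Apply Lemma \ref{lem:obstruction}(b), and divide by $2^n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
For $\varphi\in\cS$ and $y\in\Q^n$, let $\hat\varphi(y)$ be the mean of $x\mapsto\varphi(x)e^{2\pi i\langle x,y\rangle}$. Then $\hat\varphi\in\cS\otimes\Q^{\mathrm{ab}}$. Applying the normalized trace $\Q^{\mathrm{ab}}\to\Q$ to its values gives $\mathcal F\varphi\in\cS_\Q$. With $\gamma^*$ denoting the inverse transpose, we have
\[
(\mathcal F\varphi)(0)=\textstyle\int\varphi,\qquad \mathcal F(\gamma\varphi)=|\det\gamma|^{-1}\,\gamma^*\mathcal F\varphi .
\]
Consequently
\[
\Psi_1(\gamma_1,\ldots,\gamma_n)(\varphi):=\Psi_0(\gamma_1^*,\ldots,\gamma_n^*)(\mathcal F\varphi)
\]
is a homogeneous cochain valued in $\Hom(\cS,\Q(\det^{-1}))$. Its coboundary is $\varepsilon^*\cdot\int$, where $\varepsilon^*$ is the pullback of $\varepsilon$ by inverse transpose.

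Inverse transpose is a continuous automorphism of $\GL_n(\R)$ which is the identity on $\mathrm O(n)$, so it fixes $e$. Hence $\varepsilon-\varepsilon^*=\delta\eta$ for some $\Z(\sgn)$-valued cochain $\eta$. Put $\Psi=\Psi_1+\eta\cdot\int$, so that $\delta\Psi=\varepsilon\cdot\int$. By Lemma \ref{lem:iota},
\[
\delta(\iota\rho\theta_n)=\varepsilon\cdot\iota(\omega)=\delta(\Psi\bar\omega).
\]
Thus $\hat\theta=\iota\rho\theta_n-\Psi\bar\omega$ is the required cocycle.
\end{proof}

\begin{rem}
The map $\iota$ is injective. Indeed $K\cong C_n$ is torsion-free by \cite[\S2]{X2}, while the kernel of $\kappa\mapsto\bar\kappa$ is torsion because $\cM$ is algebraic over $\Q(z_1,\ldots,z_n)$.
\end{rem}

\subsection{Cocycles from torsion points}

\begin{prop}\label{prop:null}
Let $\Gamma\subset\GL_n(\Z)$.
\begin{enumerate}
\item[(a)] If $\Gamma$ preserves a subgroup of $\Q^n/\Z^n$ of order $h>1$, then $d(\Gamma)$ divides $h^r(h-1)$ for some $r$. If $\Gamma$ fixes a point of order $h>1$, then $d(\Gamma)$ divides a power of $h$.
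\item[(b)] If $\Gamma$ fixes $x_1,\ldots,x_{n+1}\in\Q^n/\Z^n$, not necessarily distinct, then $d(\Gamma)$ divides the coefficient of $[0]$ in $\prod_i([x_i]-[0])$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $f:B_\bullet\to P_\bullet$ is an equivariant chain map. Lemma \ref{lem:obstruction}, applied to $\germ\circ f$, shows that $d(\Gamma)$ divides the coefficient of $[0]$ in $f_0$. We construct such maps.

(a) Let $H$ be the subgroup. The element $\pi=[0]-h^{-1}\sum_{x\in H}[x]$ is a $\Gamma$-invariant idempotent of degree zero. Choose $\sigma\in P_1[1/h]$ with $\partial\sigma=\pi$, and set
\[
f_0=\pi,\qquad f_k(\gamma_1,\ldots,\gamma_k)=\pi*\gamma_1\sigma*\cdots*\gamma_k\sigma .
\]
The Leibniz rule shows that $f$ is a chain map. Since $f_k=0$ for $k>n$, a single power of $h$ clears all its denominators. The coefficient of $[0]$ in $\pi$ is $(h-1)/h$, which proves the first claim.

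If $\Gamma$ fixes $x\neq0$, take $H=\langle x\rangle$ and multiply $f$ by the invariant element $[0]-[x]$. The degree zero part becomes $([0]-[x])*\pi=[0]-[x]$, in which $[0]$ has coefficient $1$.

(b) Put $a_i=[x_i]-[0]$, and choose $\sigma_i\in P_1$ with $\partial\sigma_i=a_i$. Regard $\sigma_i$ as the cochain $\gamma\mapsto\gamma\sigma_i$, and put $\xi_i=\delta\sigma_i$. Then $\delta\xi_i=0$. Also $\partial\xi_i=0$, because $a_i$ is invariant. Using the cup product of cochains induced by $*$, set
\[
f_0=a_1\cdots a_{n+1},\qquad f_k=a_{k+1}\cdots a_{n+1}*(\sigma_k\cup\xi_{k-1}\cup\cdots\cup\xi_1)\quad(1\le k\le n+1).
\]
Then $\partial f_1=f_0$, and for $2\le k\le n+1$,
\[
\partial f_k=a_k\cdots a_{n+1}*(\xi_{k-1}\cup\cdots\cup\xi_1)=\delta f_{k-1}.
\]
As $P_{n+1}=0$, we have $f_{n+1}=0$. So $f$, extended by zero, is a chain map.
\end{proof}

By Dirichlet's theorem and the structure of $\Z_p^\times$,
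\begin{equation}\label{eq:val}
\min_{\ell\ne p}v_p(\ell^n-1)=
\begin{cases}
0,&(p-1)\nmid n,\\
2+v_2(n),&p=2\text{ and $n$ is even},\\
1+v_p(n),&\text{otherwise}.
\end{cases}
\end{equation}
This is at most $n$, and hence equals $v_p(d_n)$, except when $p=n=2$. In that case $v_2(d_2)=2$.

\begin{cor}[Sullivan's bound]\label{cor:sullivan}
If $\Gamma\subset\GL_n(\Z)$, then $d(\Gamma)\mid d_n$.
\end{cor}

\begin{proof}
Proposition \ref{prop:null}(a), applied to the full $\ell$-torsion for each $\ell\neq p$, bounds $v_p(d(\Gamma))$ by \eqref{eq:val}. This suffices unless $n=2$. For $n=2$, let $x,y$ be a basis of the $2$-torsion. Part (b) for the sequence $x,x,y$ gives $d(\Gamma(2))\mid2$. Since $\Gamma(2)$ has index $6$, \eqref{eq:transfer} gives $d(\GL_2(\Z))\mid12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}, existence of lifts]
Let $\Gamma=\Gamma_1(A)$. By Proposition \ref{prop:null}(a), $d(\Gamma)$ is a power of each prime dividing $|A|$. So $d(\Gamma)=1$ unless $A$ is a $p$-group. For a $p$-group with $(p-1)\nmid n$ we again get $d(\Gamma)=1$, since $p\nmid d_n$.

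Suppose that $A=\bigoplus\Z/p^{k_i}$ has $s(A)\ge n+1$. List a generator of the $i$th summand $p^{k_i}-1$ times, for each $i$, and let $x_1,\ldots,x_{n+1}$ be the first terms of the list. No nonempty subsequence has sum zero. The coefficient in Proposition \ref{prop:null}(b) is therefore $\pm1$, and $d(\Gamma)=1$.

It remains to derive \eqref{eq:formula}. Let $\Gamma=\Gamma_1(N)$ with $N\ge n+2$. Let $\sigma$ be the segment from $0$ to $e_1/N$, and put $a=\partial\sigma$. By the Leibniz rule,
\[
f_k(\gamma_1,\ldots,\gamma_k)=(-1)^{n+1}a^{n+1-k}*\gamma_1\sigma*\cdots*\gamma_k\sigma\qquad(0\le k\le n+1)
\]
defines a chain map, and $[0]$ has coefficient $1$ in $f_0$. So $\rho\circ\germ\circ f_n$ represents a lift of $\Theta(n)$.

The chain $\gamma_1\sigma*\cdots*\gamma_n\sigma$ is the image of the cube $[0,1]^n$ under $L/N$, and it vanishes if $L$ is singular. Otherwise, the germ of its translate by $x$ is the image under $L$ of the sum of the tangent cones of the cube at those $t$ with $x+Lt/N\in\Z^n$.

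Such a tangent cone is a product whose $i$th factor is $\R_{\ge0}$, $\R$ or $\R_{\le0}$, according as $t_i=0$, $0<t_i<1$ or $t_i=1$. With the standard orientation these factors are $-[e_i]$, $-([e_i]-[-e_i])$ and $[-e_i]$. Since $(1-z)/(1-z^{-1})=-z$, the map $\rho$ sends the product to $(-1)^n\{u_{t_1}(z_1),\ldots,u_{t_n}(z_n)\}$. Taking $x=0$ and $x=e_1/N$ gives \eqref{eq:formula}.
\end{proof}

\section{Obstructions and optimal denominators}\label{sec:obstruct}

\subsection{Detecting the Euler class}

Call $g\in\SL_n(\Z)$ \emph{free of order $q\ge3$} if it has order $q$ and all its eigenvalues are primitive $q$th roots of unity. Then $\R^n$ is a sum of faithful complex characters of $\langle g\rangle$, so $e$ generates $H^n(\langle g\rangle,\Z)\cong\Z/q$. If the totient $\phi(q)$ divides $n$, multiplication by $\zeta_q$ on a sum of copies of $\Z[\zeta_q]$ is such an element.

\begin{proof}[End of the proof of Theorem \ref{thm:finite}]
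Assume \eqref{eq:exception}, with $A\cong\bigoplus\Z/p^{k_i}$. Let $E_i=(\Z/p)^{k_i}$, and let $I_i\subset\Z[E_i]$ be the augmentation ideal. The element
\[
1-p^{-k_i}\sum_{g\in E_i}g\ \in\ I_i\otimes\Q
\]
has order $p^{k_i}$ modulo $I_i$, and its class is fixed by $E_i$. Thus $E=\prod E_i$ acts on the lattice $W=\bigoplus I_i$, of rank $s(A)$, with $W^E=0$, and it fixes a copy of $A$ in $W\otimes\Q/\Z$.

Since $p-1$ divides $n-s(A)$, we can raise the rank to $n$ by adding copies of $\Z[\zeta_p]$, with $E$ acting through a nontrivial character. By the elementary divisor theorem, isomorphic finite subgroups of $\Q^n/\Z^n$ lie in one $\GL_n(\Z)$-orbit. So we obtain a homomorphism $E\to\Gamma_1(A)$ with no nonzero fixed vector in $\R^n$.

Modulo $p$, its Euler class is a product of nonzero linear forms in a polynomial subring of $H^*(E,\F_p)$. These forms are the first Stiefel--Whitney classes (for $p=2$) or first Chern classes (for odd $p$) of nontrivial characters. Hence $e|_{\Gamma_1(A)}\ne0$.
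\end{proof}

To detect higher powers of $p$ we use wreath products. Write $\mathsf C(J)$ for the integral chain complex of the classifying space of a group $J$.

\begin{lem}\label{lem:wreath}
Let $E$ be an elementary abelian $p$-group, let $W$ be a complex representation of dimension $j\ge1$ with $W^E=0$, and let $q$ be a power of $p$. There is a chain map $\mathsf C(\Z/pq)\to\mathsf C(E\wr\Z/q)$ under which $e(W^q)$ pulls back to a generator of $H^{2jq}(\Z/pq,\Z)$.
\end{lem}

\begin{proof}
As above, $e(W)$ is nonzero in $H^{2j}(E,\Z)=\Hom(H_{2j-1}(E,\Z),\Q/\Z)$. By the K\"unneth formula, $H_{2j-1}(E,\Z)$ is killed by $p$. Let $W_0$ be the sum of $j$ copies of a faithful character of $\Z/p$. There is then a homomorphism $H_{2j-1}(\Z/p,\Z)\to H_{2j-1}(E,\Z)$ pulling $e(W)$ back to $e(W_0)$. Since the complexes consist of free abelian groups, it is induced by a chain map $\psi:\mathsf C(\Z/p)\to\mathsf C(E)$. This map need not come from a group homomorphism.

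We recall Steenrod's external power; see \cite{Ev}. If $R_\bullet$ is a free resolution of $\Z$ over $\Z[\Z/q]$, then
\[
\mathsf C(E\wr\Z/q)\simeq R_\bullet\otimes_{\Z[\Z/q]}\mathsf C(E)^{\otimes q}.
\]
For a cocycle $c$ of even degree, the tensor product of the augmentation with $c^{\otimes q}$ is a cocycle, whose class depends only on that of $c$. The external power of a Thom class restricts to the orientation class on each fibre, so it is again a Thom class. Hence the external power of $e(W)$ is $e(W^q)$.

It follows that $1\otimes\psi^{\otimes q}$ pulls $e(W^q)$ back to $e(W_0^q)$. In $\Z/p\wr\Z/q$, the product of $(1,0,\ldots,0)$ with the cyclic shift has order $pq$, and its $q$th power acts on $W_0^q$ by a scalar of order $p$. So $W_0^q$ is a sum of faithful characters of the cyclic group it generates. Restricting to that group proves the lemma.
\end{proof}

At the prime $2$ there is a further factor, which cyclic subgroups do not detect.

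\begin{lem}\label{lem:double}
Let $g\in J$ have order $q=2^a\ge4$. Suppose that $g^{q/2}$ is central, and that every homomorphism $J\to\Z/2$ kills $g$. Let $k\ge1$, and let $\alpha\in H^{2k}(J,\Z)$ be a torsion class restricting to a generator of $H^{2k}(\langle g\rangle,\Z)$. Then $2q$ divides the order of $\alpha$.
\end{lem}

\begin{proof}
Suppose not. After multiplying $\alpha$ by an odd integer we have $q\alpha=0$. So $\alpha$ is the Bockstein of some $y\in H^{2k-1}(J,\Z/q)$. Let $\bar y$ be its reduction modulo $2$.

Multiplication $\mu:\langle g^{q/2}\rangle\times J\to J$ is a homomorphism. Writing $H^*(\langle g^{q/2}\rangle,\F_2)=\F_2[w]$, expand
\[
\mu^*\bar y=\sum_iw^{2k-1-i}\,y_i,\qquad y_i\in H^i(J,\F_2).
\]
We compute the restriction of $y_1$ to $\langle g\rangle$. There $y$ is a generator, because its Bockstein is. Hence $\bar y$ restricts to $uc^{k-1}$, where $u$ is the nonzero class of degree $1$ and $c$ is the reduction of the Chern class of a faithful character.

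Since $g^{q/2}$ is a square in $\langle g\rangle$, we have $\mu^*u=u$. Also $\mu^*c=c+w^2$. So on $\langle g\rangle$ we get $\mu^*\bar y=u(c+w^2)^{k-1}$, in which $w^{2k-2}$ has coefficient $u$. Thus $y_1:J\to\Z/2$ does not kill $g$, a contradiction.
\end{proof}

\subsection{Computation of the denominators}

\begin{proof}[Proof of Theorem \ref{thm:denom}(a)]
Put $d=\gcd_\ell\ell^n(\ell^{n_\ell}-1)$. It divides $d_n$, since $n_\ell\mid n$.

\emph{Upper bound.} Let $\ell\ne p$. By Proposition \ref{prop:null}(a), the $p$-part of $d(\Gamma)$ divides $\ell^r-1$ whenever $r$ is the dimension of a nonzero member of the flag at $\ell$, including $r=n$. It therefore divides $\ell^{n_\ell}-1$. It also divides $p^n$, by Corollary \ref{cor:sullivan}. Hence $d(\Gamma)\mid d$.

\emph{Cyclic subgroups.} The group $\Gamma$ contains $\{\pm1\}$, on which $w_n\ne0$. So $2\mid d(\Gamma)$. Now let $q=p^a\ge3$ divide $d$, with $\phi(q)\mid n$, and let $g$ be free of order $q$.

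For $\ell\ne p$, the space $\F_\ell^n$ is a direct sum of simple $\langle g\rangle$-modules. Their common dimension $f_\ell$ is the order of $\ell$ modulo $q$, which divides $n_\ell$. So $g$ preserves a flag with the prescribed dimensions. The same holds modulo $p$, where $g$ is unipotent. Since $\SL_n(\Z)$ surjects onto any finite product of the groups $\SL_n(\F_\ell)$, we may conjugate $g$ into $\Gamma$. Hence $q\mid d(\Gamma)$.

\emph{The last factor of $2$.} By \eqref{eq:val}, one case remains: $n\ge4$ is even, $q=2^{1+v_2(n)}$, and $2q\mid d$. We must show that $2q\mid d(\Gamma)$. Forgetting the flag at $2$ enlarges $\Gamma$ by an odd index, so by \eqref{eq:transfer} we may assume that this flag is trivial. Let $J=\Gamma\cap\SL_n(\Z)$, and take $g\in J$ as above. Since $g^{q/2}=-1$, by Lemma \ref{lem:double} it suffices to show that every $\chi:J\to\Z/2$ kills $g$.

For $n\ge3$, every subgroup of finite index in $\SL_n(\Z)$ contains a principal congruence subgroup \cite{BLS}. So $\chi$ is a sum of characters of the images $J_\ell$ of $J$ in finitely many groups $\SL_n(\Z/\ell^r)$. The group $J_2=\SL_n(\Z/2^r)$ is perfect. For odd $\ell$, consider the determinants on the graded pieces of the flag. Their common kernel in $J_\ell$ is generated by elements of $\ell$-power order, and the quotient is the group of tuples in $\F_\ell^\times$ with product $1$. It is therefore enough to show that $g$ has square determinant on each graded piece.

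Write $f=f_\ell$. On a simple factor, the determinant of $g$ is the norm of a primitive $q$th root of unity from $\F_{\ell^f}$. This is a square exactly when $2q\mid\ell^f-1$. If that fails, then $\ell$ has order $2f$ modulo $2q$, so $2f\mid n_\ell$. Each graded piece then has an even number of simple factors, and its determinant is again a square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:denom}(b)]
We already know that $d(\Gamma_1(A))$ is a nontrivial power of $p$ dividing $d_n$. By \eqref{eq:val}, this settles the case $p\nmid n$. Otherwise write $n=p^vn'$ with $v\ge1$, and put $s=s(A)$. Let $E$ and $W$ be as in the end of the proof of Theorem \ref{thm:finite}.

Suppose $p$ is odd, and put $q=p^v$. Then $W\otimes\R$ has an invariant complex structure. The group $F=E\wr\Z/q$ acts on $W^q$ and fixes the diagonal copy of $A$. The remaining rank $n-qs=q(n'-s)$ is a nonnegative multiple of $\phi(pq)$. We fill it with copies of $\Z[\zeta_{pq}]$, acted on by $J=\Z/pq$. This gives a homomorphism $F\times J\to\Gamma_1(A)$ with Euler class $e(W^q)\times e_J$, where $e_J$ is the Euler class of the added summand.

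Tensor the chain map of Lemma \ref{lem:wreath} with the identity of $\mathsf C(J)$. It pulls this class back to
\[
\alpha=\beta\times e_J\in H^n(\Z/pq\times J,\Z),
\]
where $\beta$ is a generator. So the order of $\alpha$ divides $d(\Gamma_1(A))$. On the diagonal copy of $\Z/pq$ the class $\alpha$ is a generator, so $p^{v+1}\mid d(\Gamma_1(A))$.

Suppose $p=2$. Replace $W$ by $W\oplus W$, which has a complex structure, and put $q=2^{v+1}$. The remaining rank is $r=2^v(n'-4s)\ge6$. We let the perfect group $J=\SL_r(\Z)$ act on it. As before we obtain $\alpha=\beta\times e_J\in H^n(\Z/2q\times J,\Z)$, of order dividing $d(\Gamma_1(A))$.

Choose $g_0\in J$ free of order $q$, and let $g=(2,g_0)$. Then $g$ has order $q$, and $g^{q/2}=(q,-1)$ is central. Every homomorphism to $\Z/2$ kills $g$, and $\alpha$ restricts to a generator on $\langle g\rangle$. Lemma \ref{lem:double} gives $2^{v+2}\mid d(\Gamma_1(A))$.
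\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:denom}(c)]
Let $J=\SL_2(\Z[1/p])$. On the block diagonal subgroup $J^{n/2}$, the class $e$ is the cross product of the Euler classes of the factors. So it suffices to show that $e\ne0$ in $H^2(J,\Q)$.

Up to sign, $e$ classifies the central extension $\tilde J$ of $J$ by $\Z$ consisting of all lifts to the universal cover of the circle of rays. If $e$ vanished rationally, there would be a homomorphism $\lambda:\tilde J\to\Q$ injective on this $\Z$. Let
\[
u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad v=\begin{pmatrix}1&0\\-1&1\end{pmatrix},
\]
and let $\tilde u,\tilde v$ be their unique lifts having a fixed point. In $J$, the matrix $u$ is conjugate to $u^{p^2}$. By uniqueness, $\tilde u$ is conjugate to $\tilde u^{p^2}$, so $\lambda(\tilde u)=0$. Likewise $\lambda(\tilde v)=0$.

But $uvu$ is a rotation by a right angle. So $(\tilde u\tilde v\tilde u)^4$ is a nontrivial deck transformation killed by $\lambda$, a contradiction.
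\end{proof}

\begin{rem}\label{rem:small}
Some hypothesis on $n'$ is needed in Theorem \ref{thm:denom}(b). For $x$ of order $4$, the coefficient of $[0]$ in $([x]-[0])^5$ is $-6$. So for $n=4$ we have $d(\Gamma_1(4))=2$, whereas $16\mid d_4$. For $n=8$ the corresponding coefficient is $-136$, and the results above only show that $d(\Gamma_1(4))\in\{2,4,8\}$.
\end{rem}

\end{document}
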